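\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Rm}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\bp}{\vec{\Phi}}
\newcommand{\bn}{\vec{n}}
\newcommand{\bH}{\vec{H}}
\newcommand{\bh}{\vec{h}}
\newcommand{\bw}{\vec{w}}
\newcommand{\bv}{\vec{v}}
\newcommand{\bF}{\vec{F}}
\newcommand{\bX}{\vec{X}}
\newcommand{\vf}{\vec{f}}
\newcommand{\vq}{\vec{q}}
\newcommand{\II}{\vec{\mathbb{I}}}
\newcommand{\pro}{\pi_{\vec{n}}}
\newcommand{\di}{D^2}
\newcommand{\pz}{\partial_z}
\newcommand{\pb}{\partial_{\bar z}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A Short Proof of the Regularity of the Gauss Map\\ of Branched Willmore Surfaces}
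\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} {\it Bernard and Rivi\`ere proved that near a point-singularity of a Willmore surface in $\R^{m\ge3}$ with finite area and square-integrable second fundamental form, the Hessian of the Gauss map lies in $L^{2,\infty}$, and that its gradient is bounded when the singularity has order at least two. We give a short proof of this theorem, for every order and every codimension. The growth of the mean curvature is read off two ordinary differential inequalities, and the theorem then follows from the $L^p$ estimate for the Cauchy--Riemann operator. The argument needs no conservation law, no compactness argument and no iteration.}

\medskip
\noindent{\it Math. Class.} 53A30, 58E15, 35B40, 35J48.

\section{Overview}

An immersion $\bp$ of a surface into $\R^{m\ge3}$, with induced metric $g$ and mean curvature vector $\bH$, is called {\it Willmore} when it is stationary, under compactly supported variations, for the energy
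\[
W(\bp)\;=\;\int|\bH|^2\,d\mathrm{vol}_g\:.
\]
Limits of such immersions may be singular at isolated points, and one wishes to know how much regularity survives there.

Kuwert and Sch\"atzle answered this question in codimension one, first for points of unit density \cite{KS1} and then for branch points \cite{KS2}. Rivi\`ere \cite{Ri} wrote the Willmore equation in divergence form and treated unit density in any codimension. Bernard and Rivi\`ere \cite{BR} then obtained the sharp regularity of the Gauss map for all orders and codimensions. Their proof integrates the conservation laws twice, applies Wente's inequality to the resulting system, and bootstraps with weighted Calder\'on--Zygmund expansions. More recently, Li and Yin \cite{LY} reproved the removability theorems of \cite{KS1,KS2,Ri} by a three-circle method, which Li and Qi \cite{LQ} placed in a general framework. The purpose of this paper is to prove the main theorem of \cite{BR} by more elementary means.

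\medskip
Let $\di$ be the open unit disk, with coordinate $z=x_1+ix_2$ and $r=|z|$. Throughout, $\bp$ is a smooth conformal immersion of $\di\setminus\{0\}$, so that $g=e^{2\la}|dz|^2$. Its Gauss map is
\[
\bn\;=\;\star\,e^{-2\la}\,\partial_{x_1}\bp\wedge\partial_{x_2}\bp\:,
\]
and $\pro$, $\pi_T$ are the orthogonal projections onto the normal and tangent spaces. The second fundamental form $\II$ has components $\bh_{jk}=e^{-2\la}\pro\partial_{x_j}\partial_{x_k}\bp$, and $\bH=\frac12(\bh_{11}+\bh_{22})$. One has
\begin{equation}\label{basic}
\Delta\bp\;=\;2e^{2\la}\bH\:,\qquad e^{\la}|\bH|\;\le\;e^{\la}|\II|_g\;=\;|\nabla\bn|\:.
\end{equation}
We use the Willmore equation in its classical form \cite{We}:
\begin{equation}\label{will}
e^{-2\la}\,\pro\,\mathrm{div}\big(\pro\nabla\bH\big)\,+\,\sum_{j,k}\big(\bh_{jk}\cdot\bH\big)\,\bh_{jk}\,-\,2|\bH|^2\bH\;=\;\vec0\:.
\end{equation}

Two facts are taken from the literature. Both are also starting points of \cite{BR}. The first does not involve the Willmore equation, and the second is an interior estimate for smooth surfaces.
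\begin{itemize}
\item[(F1)] (M\"uller--\v{S}ver\'ak \cite{MS}; see \cite[Theorem 3.1]{KL} for this form.) If a conformal immersion of $\di\setminus\{0\}$ has finite area and $\int|\II|_g^2\,d\mathrm{vol}_g<\infty$, there is an integer $\theta_0\ge1$, the {\it order} of the singularity, such that $e^{\la}\simeq r^{\theta_0-1}$ near the origin.
\item[(F2)] (Kuwert--Sch\"atzle \cite[Theorem 2.10 and Remark 2.11]{KS3}.) There are $\varepsilon_0,C>0$, depending only on $m$, with the following property. If a geodesic disk $B^g_\sigma(p)$ is relatively compact in the domain of a smooth Willmore immersion, and if $\|\II\|^2_{L^2(B^g_\sigma(p))}<\varepsilon_0$, then $|\II|_g(p)\le C\sigma^{-1}\|\II\|_{L^2(B^g_\sigma(p))}$.
\end{itemize}

Here is the theorem of Bernard and Rivi\`ere. We write $B:=B_\rho(0)$, where $\rho<1$ is arbitrary. One may take $B=\di$ when $\bp$ is a smooth immersion up to the unit circle, as is implicit in \cite{BR}.\footnote{Some condition at the unit circle is needed for this. The minimal surface $z\mapsto(z,(1-z)^{3/2})\in\C^2$ has $|\nabla\bn|\simeq|1-z|^{-1/2}$.}

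\begin{Th}\label{main}
Let $\bp\in W^{1,2}\cap C^0(\di)\cap C^\infty(\di\setminus\{0\})$ be a conformal Willmore immersion of $\di\setminus\{0\}$ into $\R^m$ with $\bn\in W^{1,2}(\di)$, and let $\theta_0$ be its order. Then
\begin{itemize}
\item[(i)] $\nabla^2\bn\in L^{2,\infty}(B)$ and $\nabla\bn\in BMO(B)$\,;
\item[(ii)] $|\nabla\bn|\lesssim1+|\log r|$ on $B$, and hence $|\nabla\bn|\lesssim r^{-\epsilon}$ for every $\epsilon>0$\,;
\item[(iii)] if $\theta_0\ge2$, then $\nabla\bn\in L^\infty(B)$.
\end{itemize}
\end{Th}

The inverted catenoid shows that the logarithm does occur when $\theta_0=1$ (see \cite{BR}). All three assertions come from a single expansion, akin to those of \cite{BR}. Define the $\C^m$-valued maps
\begin{equation}\label{wF}
\bw\;:=\;z^{1-\theta_0}\,\pz\bp\:,\qquad\bF\;:=\;z^{\theta_0}\,\pz\bH\:,
\end{equation}
and the function
\begin{equation}\label{psi}
\psi(z)\;:=\;\left\{\begin{array}{lcl}\bar z\,\log|z|^2&,&\theta_0=1\\[1ex]
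\dfrac{\bar z^{\,\theta_0}\,z^{1-\theta_0}}{\theta_0(1-\theta_0)}&,&\theta_0\ge2\:,\end{array}\right.
\end{equation}
which in both cases solves $\pz\pb\psi=\bar z^{\,\theta_0-1}z^{-\theta_0}$ away from the origin.

\begin{Prop}\label{expansion}
Under the hypotheses of Theorem \ref{main}, $\bw$ and $\bF$ belong to $W^{1,p}(B)$ for all $p<\infty$, and
\[
\bw\;=\;|\bw(0)|^2\bF(0)\,\psi\,+\,\bv\qquad\text{with}\qquad\bv\in\bigcap_{p<\infty}W^{2,p}(B)\:.
\]
\end{Prop}

The facts (F1) and (F2) only give $\bH=o(r^{-\theta_0})$. Since $\bH$ is nearly harmonic, one expects to gain almost a full power of $r$. The obstacle is the Fourier mode of $z^{-\theta_0}$, which might die out very slowly. In the coordinate $t=-\log r$, the equation for $\bH$ differs from Laplace's by terms of size $\delta(t)$, and $\delta$ is only known to be square-integrable. This is too weak (Remark \ref{why}). Our observation is that $\nabla\bH$ is almost normal to the surface, while $\Delta\bH$ is tangent up to an error of size $\delta^2$. Their pairing is therefore of size $\delta^2$, which is integrable. This remains true after a Fourier projection, because the normal space is almost constant on each circle.

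\medskip
Several ingredients are borrowed. Reading (\ref{will}) as a linear equation for $\bH$ with an integrable potential is the approach of \cite{KS1,KS2} in codimension one. The Fourier analysis of $\bH$ on the cylinder, and the role of the critical mode, appear in \cite{LY}, which is the closest earlier work. In the main decay estimate of that paper, the critical mode is excluded by a compactness argument and the conservation law for rotations, and a second three-circle argument handles the Gauss map. The rate obtained corresponds to the bound $r^{-\epsilon}$ in (ii). First-order Fourier variables equivalent to ours are used in \cite{LQ}. Comparing fast and slow modes through differential inequalities is a standard device (see the appendix of \cite{MZ}), and so is dividing $\pz\bp$ by its leading power (see \cite{HW}). The contribution of this paper is the estimate (\ref{key}), which replaces the conservation laws, together with the short route from there to (i) and (iii).

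\section{Proof of the Theorem}

The hypotheses of Theorem \ref{main} are in force from now on. By (\ref{basic}) they imply those of (F1). All maps are smooth on $\overline B\setminus\{0\}$, so estimates need only be checked for small $r$. The notation and two standard linear lemmas are collected in the Appendix.

\subsection{Preliminary Estimates}

As in \cite{KS2,BR}, we begin by applying (F2) on annuli. For $r<1/2$, set
\[
A_r\;:=\;\{\,r/2<|z|<2r\,\}\:,\qquad\delta\;:=\;\|\nabla\bn\|_{L^2(A_r)}\:.
\]
Then $\delta$ is a continuous function of $r$, and by Fubini's theorem
\begin{equation}\label{delta}
\lim_{r\to0}\delta\;=\;0\:,\qquad\int_0^{1/2}\delta^2\,\frac{dr}{r}\;\le\;(\log4)\,\|\nabla\bn\|^2_{L^2(\di)}\;<\;\infty\:.
\end{equation}
By (F1), there is $c>0$ such that, for small $r$, every geodesic disk of radius $c\,r^{\theta_0}$ centered on $\{|z|=r\}$ is relatively compact in $A_r$. Hence (F2) and (\ref{basic}) give
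\begin{equation}\label{apriori}
r\,|\nabla\bn|\;\lesssim\;\delta\qquad\text{and}\qquad r^{\theta_0}|\bH|\;\lesssim\;\delta\:.
\end{equation}

The next lemma is our only further use of the Willmore equation.

\begin{Lma}\label{split}
Away from the origin,
\[
|\pi_T\nabla\bH|\lesssim|\nabla\bn|\,|\bH|\:,\qquad|\pro\Delta\bH|\lesssim|\nabla\bn|^2|\bH|\:,\qquad|\pi_T\Delta\bH|\lesssim|\nabla\bn|\,|\nabla\bH|\:.
\]
\end{Lma}
\begin{pf}
The projection $\pro$ is a smooth function of $\bn$, so $|\nabla\pro|\lesssim|\nabla\bn|$. Differentiating $\bH=\pro\bH$ gives $\pi_T\nabla\bH=(\nabla\pro)\bH$, which proves the first bound.

Next, write
\[
\pro\Delta\bH\;=\;\pro\,\mathrm{div}\big(\pro\nabla\bH\big)\,+\,\pro\,\mathrm{div}\big(\pi_T\nabla\bH\big)\:.
\]
The first term is $O(|\nabla\bn|^2|\bH|)$ by (\ref{will}) and (\ref{basic}). So is the second, by the first bound and the identity $\pro\nabla\vec Y=-(\nabla\pro)\vec Y$, valid for any tangent field $\vec Y$.

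For the last bound, let $\bX:=e^{-2\la}\pz\bp$. Conformality gives $\pz\bp\cdot\pz\bp=0$ and $\bX\cdot\pb\bp=\frac12$, and $\pz\pb\bp=\frac12e^{2\la}\bH$ is normal. Differentiating the first two relations in $z$ shows that $\pz\bX$ is orthogonal to $\pz\bp$ and to $\pb\bp$. Thus $\pz\bX=e^{-2\la}\pro\pz^2\bp$, and $|\pz\bX|\lesssim|\II|_g$. Applying $\pb$ to $\bH\cdot\bX=0$ gives $\pb\bH\cdot\bX=-\frac12|\bH|^2$. Applying $\pz$ to this identity gives
\[
\tfrac14\,\Delta\bH\cdot\bX\;=\;-\,\pb\bH\cdot\pz\bX\,-\,\bH\cdot\pz\bH\;=\;O\big(|\II|_g|\nabla\bH|\big)\:.
\]
As $\Delta\bH$ is real, $|\Delta\bH\cdot\bX|=\frac12e^{-\la}|\pi_T\Delta\bH|$, and (\ref{basic}) concludes the proof.
\end{pf}

In particular, $|\Delta\bH|\lesssim r^{-1}|\nabla\bH|+r^{-2}|\bH|$. The interior gradient estimate (Lemma \ref{gradient}) then yields
\begin{equation}\label{gradH}
r\,|\nabla\bH(z)|\;\lesssim\;\sup_{B_{r/2}(z)}|\bH|\:,
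\end{equation}
and with (\ref{apriori}),
\begin{equation}\label{littleo}
|\bH|+r\,|\nabla\bH|\;=\;o(r^{-\theta_0})\:.
\end{equation}

\subsection{The growth of the mean curvature}

\begin{Prop}\label{growth}
For every $\epsilon\in(0,1)$, one has $\;|\bH|+r\,|\nabla\bH|\lesssim r^{1-\theta_0-\epsilon}$.
\end{Prop}
\begin{pf}
Write $z=e^{-t+i\varphi}$ with $t$ large. We view $\delta$ as a function of $t$, so that $\delta\to0$ and $\int^\infty\delta^2dt<\infty$ by (\ref{delta}). A prime denotes $d/dt$. We write $\|\cdot\|$ for the norm of $L^2(S^1,d\varphi/2\pi;\C^m)$, and $\langle\cdot,\cdot\rangle$ for the real part of its Hermitian product. Set
\[
\vf\;:=\;\partial_t\bH+i\,\partial_\varphi\bH\:,\qquad\vq\;:=\;\partial_t^2\bH+\partial_\varphi^2\bH\;=\;r^2\Delta\bH\:.
\]
Then $|\vf|=r|\nabla\bH|$ and $\partial_t\vf=i\,\partial_\varphi\vf+\vq$. The coefficients of the expansions $\vf=\sum_{k\in\mathbb Z}\vf_k\,e^{-ik\varphi}$ and $\vq=\sum_{k\in\mathbb Z}\vq_k\,e^{-ik\varphi}$ thus satisfy
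\begin{equation}\label{modes}
\vf_k'\;=\;k\,\vf_k+\vq_k\:.
\end{equation}
Let a superscript $+$ denote the projection onto the modes $k\ge\theta_0$, and a superscript $-$ the projection onto the modes $k\le\theta_0-1$. The average $\bH_0(t)$ of $\bH$ over the circle satisfies $\bH_0'=\vf_0$, and the mode $k=0$ belongs to $\vf^{\,-}$. Define
\[
U\;:=\;\|\vf^{\,+}\|^2\:,\qquad V\;:=\;\|\vf^{\,-}\|^2+\epsilon^2|\bH_0|^2\:.
\]
Since $|\bH-\bH_0|\le2\pi\|\partial_\varphi\bH\|\le2\pi\|\vf\|$, we have, with a constant depending on $\epsilon$,
\begin{equation}\label{control}
\|\vf\|^2+\sup_\varphi|\bH|^2\;\lesssim\;U+V\:.
\end{equation}

\smallskip\noindent{\it Step 1: the error is quadratic in $\delta$.} We claim that for some constant $K=K(\epsilon,\bp)$,
\begin{equation}\label{key}
2\,\big|\langle\vf^{\,\pm},\vq\,\rangle\big|\;\le\;K\delta^2\,(U+V)\:.
\end{equation}
Lemma \ref{split} and (\ref{apriori}) give
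\[
|\pi_T\vf|\lesssim\delta\,|\bH|\:,\qquad|\pro\vq\,|\lesssim\delta^2|\bH|\:,\qquad|\vq\,|\lesssim\delta\,\big(|\vf|+|\bH|\big)\:.
\]
Fix $t$, and let $P$ be the value of $\pro$ at one point of the circle $|z|=e^{-t}$. By (\ref{apriori}), $|\pro-P|\lesssim\delta$ on the whole circle. Therefore
\[
|\vf-P\vf|\;\lesssim\;\delta\,\big(|\vf|+|\bH|\big)\:,\qquad|P\vq\,|\;\lesssim\;\delta^2\big(|\vf|+|\bH|\big)\:.
\]
The real symmetric matrix $P$ does not depend on $\varphi$, so it commutes with the Fourier projections. Hence
\[
\langle\vf^{\,\pm},\vq\,\rangle\;=\;\langle\vf^{\,\pm},P\vq\,\rangle\,+\,\big\langle(\vf-P\vf)^{\pm},\vq\,\big\rangle\:.
\]
By the Cauchy--Schwarz inequality, both terms are $O\big(\delta^2(\|\vf\|^2+\|\bH\|^2)\big)$. Now (\ref{key}) follows from (\ref{control}).

\smallskip\noindent{\it Step 2: two differential inequalities.} As $\vf$ is smooth, the series defining $U$ and $V$ may be differentiated term by term. We use (\ref{modes}), (\ref{key}), and the bound
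\[
\big(\epsilon^2|\bH_0|^2\big)'\;=\;2\epsilon^2\,\bH_0\cdot\vf_0\;\le\;\epsilon\big(\epsilon^2|\bH_0|^2+|\vf_0|^2\big)\;\le\;\epsilon V
\]
to obtain
\begin{align}
U'&\;\ge\;2\theta_0\,U\,-\,K\delta^2(U+V)\:,\label{U}\\
V'&\;\le\;(2\theta_0-2+\epsilon)\,V\,+\,K\delta^2(U+V)\:.\label{V}
\end{align}
Choose $t_0$ so that $4K\delta^2\le1$ for $t\ge t_0$. Subtracting (\ref{V}) from (\ref{U}), we find for such $t$
\begin{align*}
(U-V)'&\;\ge\;(2\theta_0-2K\delta^2)(U-V)\,+\,(2-\epsilon-4K\delta^2)\,V\\
&\;\ge\;(2\theta_0-2K\delta^2)(U-V)\:.
\end{align*}
The function
\[
(U-V)\,\exp\Big(-2\theta_0t+2K\int_{t_0}^t\delta^2\Big)
\]
is thus nondecreasing on $[t_0,\infty)$. It tends to zero, because $\delta^2$ is integrable and $U+V=o(e^{2\theta_0t})$ by (\ref{littleo}). So it is nonpositive, that is, $U\le V$ for $t\ge t_0$.

Now (\ref{V}) gives $V'\le(2\theta_0-2+\epsilon+2K\delta^2)V$, whence
\[
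U+V\;\le\;2V\;\lesssim\;e^{(2\theta_0-2+\epsilon)t}\:.
\]
The bound on $\bH$ follows from (\ref{control}), and the bound on $\nabla\bH$ from (\ref{gradH}).
\end{pf}

\begin{Rm}\label{why}
{\rm The square in (\ref{key}) is essential. The function $u=t^{-1}e^{\theta_0t}\cos(\theta_0\varphi)$ satisfies $|\partial_t^2u+\partial_\varphi^2u|\lesssim\delta|u|$ and $|u|\le\delta\,e^{\theta_0t}$ with the square-integrable $\delta=1/t$. Yet it is not $O(e^{at})$ for any $a<\theta_0$.}
\end{Rm}

\subsection{The expansion for any order $\theta_0\ge1$}

\begin{pf}[Proof of Proposition \ref{expansion}]
Let $L^*$ stand for $\bigcap_{p<\infty}L^p(B)$. This space is closed under products. It contains every measurable function which is $O(r^{-\epsilon})$ for all $\epsilon>0$. Proposition \ref{growth} therefore gives
\begin{equation}\label{star}
r^{\theta_0-1}\bH\,\in\,L^*\qquad\text{and}\qquad r^{\theta_0}\nabla\bH\,\in\,L^*\:.
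\end{equation}
We shall apply Lemma \ref{dbar} three times.

\smallskip
First, $|\bw|^2=\frac12r^{2-2\theta_0}e^{2\la}\simeq1$ by (F1). From (\ref{basic}) and (\ref{star}),
\begin{equation}\label{dbarw}
\pb\bw\;=\;|\bw|^2\,\bar z^{\,\theta_0-1}\bH\;\in\;L^*\:.
\end{equation}
Hence $\bw\in W^{1,p}(B)$ for all $p<\infty$. The Gauss map is a smooth function of $\bw\in\C^m\setminus\{0\}$, namely $\bn=-i\,|\bw|^{-2}\star(\bw\wedge\bw^{\,*})$, where $\bw^{\,*}$ is the complex conjugate. Since $|\bw|\simeq1$, it follows that
\begin{equation}\label{chain}
|\nabla\bn|\;\lesssim\;|\nabla\bw|\:,\qquad|\nabla^2\bn|\;\lesssim\;|\nabla^2\bw|+|\nabla\bw|^2\:.
\end{equation}
In particular, $\nabla\bn\in L^*$.

\smallskip
Second, $\bF\in L^*$ by (\ref{star}), and Lemma \ref{split} gives
\[
|\pb\bF|\;=\;\tfrac14\,r^{\theta_0}|\Delta\bH|\;\lesssim\;|\nabla\bn|\;r^{\theta_0}|\nabla\bH|\,+\,|\nabla\bn|^2\,r^{\theta_0}|\bH|\;\in\;L^*\:.
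\]
Hence $\bF\in W^{1,p}(B)$ for all $p<\infty$. By Morrey's embedding, $|\bw|^2\bF$ is H\"older continuous with every exponent less than one. Let $\vec a$ be its value at the origin.

\smallskip
Third, let $\bv:=\bw-\vec a\,\psi$, which lies in $W^{1,p}(B)$ for all $p<\infty$. Applying $\pz$ to (\ref{dbarw}), we get on the punctured disk
\[
\pz\pb\bv\;=\;\bar z^{\,\theta_0-1}z^{-\theta_0}\big(|\bw|^2\bF-\vec a\,\big)\,+\,\big(\pz|\bw|^2\big)\,\bar z^{\,\theta_0-1}\bH\:.
\]
The first term is $O(r^{-\epsilon})$ for all $\epsilon>0$, by H\"older continuity. The second is a product of elements of $L^*$. So Lemma \ref{dbar} applies to $\pz\bv$ and to the conjugate of $\pb\bv$. It shows that $\bv\in W^{2,p}(B)$ for all $p<\infty$.
\end{pf}

\subsection{The cases $\theta_0=1$ and $\theta_0\ge2$}

\begin{pf}[Proof of Theorem \ref{main}]
Write $\bw=\vec a\,\psi+\bv$ as above. By the Sobolev embedding, $\nabla\bv$ is bounded.

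When $\theta_0=1$, formula (\ref{psi}) gives $|\nabla\psi|\lesssim1+|\log r|$ and $|\nabla^2\psi|\lesssim r^{-1}$. When $\theta_0\ge2$, the function $\psi$ is positively homogeneous of degree one, so $|\nabla\psi|\lesssim1$ and again $|\nabla^2\psi|\lesssim r^{-1}$. The first inequality of (\ref{chain}) now proves (ii) and (iii).

The second inequality of (\ref{chain}) gives, for every $\theta_0$,
\[
|\nabla^2\bn|\;\lesssim\;r^{-1}+|\nabla^2\bv|+|\nabla\bw|^2\qquad\text{on }B\setminus\{0\}\:.
\]
The right-hand side is in $L^{2,\infty}(B)$, since $r^{-1}\in L^{2,\infty}(B)$ and the other two terms are in $L^2(B)$. This pointwise Hessian is also the distributional one on $B$: when one integrates by parts outside $B_s(0)$, the boundary terms are $O(s|\log s|)$ by (ii).

Finally, let $E$ be the intersection of $B$ with a disk of radius $s\le\rho$ centered in $B$. It is convex and $|E|\simeq s^2$. Poincar\'e's inequality bounds the mean oscillation of $\nabla\bn$ on $E$ by a multiple of
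\[
s^{-1}\int_E|\nabla^2\bn|\;\lesssim\;s^{-1}|E|^{1/2}\,\|\nabla^2\bn\|_{L^{2,\infty}(B)}\;\lesssim\;\|\nabla^2\bn\|_{L^{2,\infty}(B)}\:.
\]
Thus $\nabla\bn\in BMO(B)$, and (i) is proved.
\end{pf}

\appendix
\section{Appendix}

\subsection{Notation}

The operators $\nabla$, $\mathrm{div}$ and $\Delta$ are those of the flat metric, and act componentwise. We set $\pz=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\pb=\frac12(\partial_{x_1}+i\partial_{x_2})$, so that $\Delta=4\pz\pb$. The dot product, the wedge product, the Hodge star $\star$ and the projections are extended to $\C^m$ by complex linearity, while $|\cdot|$ is the Hermitian norm.

We write $a\lesssim b$ when $a\le Cb$ for a constant independent of the point, which may depend on $\bp$, $\rho$ and $\epsilon$. We write $a\simeq b$ when $a\lesssim b\lesssim a$. A function $u$ is in $L^{2,\infty}$ when $\sup_{\alpha>0}\alpha^2|\{|u|>\alpha\}|<\infty$.

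\subsection{Linear elliptic results}

Both lemmas are classical. We include the proofs for the reader's convenience.

\begin{Lma}\label{gradient}
Let $u\in C^2(\overline{B_s(z_0)},\R^m)$ satisfy $|\Delta u|\le\Lambda\big(s^{-1}|\nabla u|+s^{-2}|u|\big)$. Then $s\,|\nabla u(z_0)|\le C(\Lambda,m)\sup_{B_s(z_0)}|u|$.
\end{Lma}
\begin{pf}
By scaling, take $s=1$ and $z_0=0$. Let $N:=\sup|u|$, and let $M$ be the maximum of $(1-|z|)|\nabla u(z)|$. We may assume $M>0$. Let $y$ be a point where it is attained, and set $d:=1-|y|$. For $\kappa\le\frac12$, we have $|\nabla u|\le2M/d$ on $B_{\kappa d}(y)$. The gradient estimate for Poisson's equation \cite[Section 3.4]{GT} reads
\[
|\nabla u(y)|\;\le\;C\Big(\sigma^{-1}\sup_{B_\sigma(y)}|u|+\sigma\sup_{B_\sigma(y)}|\Delta u|\Big)\:.
\]
With $\sigma=\kappa d$, it gives $M\le C\kappa^{-1}N+C\kappa\Lambda(2M+N)$. Choosing $\kappa$ with $4C\kappa\Lambda\le1$, we obtain $|\nabla u(0)|\le M\le C(\Lambda,m)N$.
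\end{pf}

\begin{Lma}\label{dbar}
Let $2<p<\infty$, and let $u\in L^2(B)$ be smooth on $\overline B\setminus\{0\}$. If the pointwise derivative $\pb u$ lies in $L^p(B)$, then $u\in W^{1,p}(B)$.
\end{Lma}
\begin{pf}
Let $u_1:=\frac1{\pi z}*(\chi_B\,\pb u)$. By the Calder\'on--Zygmund inequality, $u_1\in W^{1,p}(B)$. The difference $u-u_1$ is holomorphic and square-integrable on $B\setminus\{0\}$, so its Laurent series contains no negative power. Hence $u$ is of class $W^{1,p}$ near the origin, and it is smooth elsewhere.
\end{pf}

\end{document}
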